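\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\def\sF{\mathcal{F}}
\def\sP{\mathcal{P}}
\def\sT{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Frequency-bin discrete Fourier transform gates in every dimension\\
with an optimal number of radio-frequency harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-point discrete Fourier transform (DFT) is a basic operation on frequency-bin qudits. Numerical designs up to $d=10$ realize it on a three-component quantum frequency processor with $d-1$ radio-frequency harmonics, and suggest that this many are required. In this Letter, we give closed-form settings for every $d$ and prove that, with $d-1$ harmonics, the fidelity $\sF_W$ and success probability $\sP_W$ both approach one with error $O(\ln d/d)$. We then show that the number of harmonics needed for any fixed performance grows only logarithmically with $d$, and we find the sharp constant: with $P=d^{o(1)}$ harmonics, the largest attainable $\sF_W\sP_W$ is asymptotically $[\frac{4}{\pi}\arctan d^{-1/(2P)}]^4$. An explicit Chebyshev waveform attains this limit, and no drive amplitude or pulse shaper setting can exceed it.
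\end{abstract}

\maketitle

\textit{Introduction.---}Complementary measurements are a central resource in quantum information, where they secure key distribution~\cite{Cerf2002} and certify entanglement~\cite{Bavaresco2018}. In $d$ dimensions, the usual complement of the logical basis is reached through the discrete Fourier transform (DFT), $(F_d)_{mn}=e^{-2\pi\imag mn/d}/\sqrt d$. Each photonic encoding has its own way to build this gate: delay interferometers for time bins~\cite{Islam2017}, waveguide meshes for paths~\cite{Wang2018}, and networks of mode sorters for orbital angular momentum~\cite{Kysela2020}.

For frequency bins, the standard tool is the quantum frequency processor (QFP), in which electro-optic phase modulators (EOMs) alternate with pulse shapers~\cite{Lukens2017,Lu2018}. Lu \emph{et al.}~\cite{Lu2022} found numerically that two EOMs and one shaper give DFTs with fidelity $\sF_W>0.9997$ and success probability $\sP_W>0.965$ for $d\le10$. Their solutions use $d-1$ radio-frequency (RF) harmonics and about $4d$ shaper channels. They suggested that this harmonic count is the right one in general, and left the shape of the waveforms unexplained. Three-component QFPs have since been integrated on chip~\cite{Congia2026}, but gate design has remained numerical~\cite{Lukens2026}. Recent analytical proposals change the hardware, using $d(d-1)/2$ acousto-optic stages~\cite{Lukens2026} or cavity-assisted sum-frequency generation~\cite{Chen2025}.

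In this work, we treat the three-component QFP analytically in every dimension. We first give a closed-form DFT whose error, with $d-1$ harmonics, vanishes as $\ln d/d$. We then prove that $\Theta(\ln d)$ harmonics are necessary and sufficient at any fixed error, and determine the constant. Our starting point is the classical lens--propagation--lens Fourier transformer~\cite{Lohmann1993,Kolner1994}, whose temporal version has been used to convert telecommunication signal formats~\cite{Guan2016}. Quadratic phases also underlie Bluestein's algorithm~\cite{Bluestein1970} and Talbot qudit gates~\cite{Farias2015}, and extra harmonics are a known way to correct a time lens~\cite{vanHowe2004}. What we add is the exact action of the periodic system on discrete bins, the resulting error bounds, and a matching limit on all possible designs.

\textit{DFT gate designs.---}We use the lossless model of Ref.~\cite{Lu2022}. With time in units of the period $2\pi/\Delta\omega$, where $\Delta\omega$ is the bin spacing, bin $k$ is the mode $e_k(t)=e^{-2\pi\imag kt}$. The QFP applies
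\begin{equation}
U=e^{\imag B(t)}\,D\,e^{\imag A(t)},\qquad De_k=e^{\imag\phi_k}e_k ,
\end{equation}
where $A$ and $B$ are real trigonometric polynomials containing harmonics up to order $P$. Let $\Pi$ project onto bins $0,\dots,d-1$, let $W=\Pi U\Pi$, and extend $F_d$ by zero outside these bins. The metrics are $\sP_W=\Tr(W^\dagger W)/d$ and $\sF_W=|\Tr F_d^\dagger W|^2/(d^2\sP_W)$. We work with their product
\begin{equation}
\eta=\sF_W\sP_W=\frac{|\Tr F_d^\dagger U|^2}{d^2},
\end{equation}
which is a lower bound on each of them. Below, $\|\cdot\|_\HS$ and $\|\cdot\|_\tr$ are the Hilbert--Schmidt and trace norms, $\|g\|$ is the $L^2$ norm of a function, and constants in $O(\cdot)$ are absolute.

\textbf{Theorem 1.} \emph{For any $d\ge2$ and $P\ge1$, the settings}
\begin{equation}
\label{eq:design}
\begin{aligned}
A(t)&=-\frac d\pi\sum_{p=1}^P\frac1{p^2}\cos\left[2\pi p\left(t+\frac1{2d}\right)\right],\\
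B(t)&=A(-t),\qquad \phi_k=-\frac{\pi k(k+d-1)}{d}
\end{aligned}
\end{equation}
\emph{satisfy}
\begin{equation}
\label{eq:bound}
\sqrt{1-\eta}\le\delta_d+\frac{0.26\,d}{(P+\frac12)^{3/2}},\qquad
\delta_d^2=\frac{\ln d+2.74}{\pi^2d}.
\end{equation}
\emph{Only the bins with $|k-\frac{d-1}2|<2d$, at most $4d$ in number, need be programmed. The other phases are arbitrary.}

To prove this, we first center the bin labels. Put $s=(d-1)/2$ and relabel $k\to k-s$, so that $k\in\mathbb Z+s$ and the computational bins are $|k|\le s$. Let $F$ have entries $e^{-2\pi\imag mn/d}/\sqrt d$ in the new labels. Up to a global phase, $F_d=VFV$, where $V=\mathrm{diag}(e^{-2\pi\imag sk/d})$ is the time shift $t\to t+s/d$. A design $(A,D,B)$ for $F$ therefore corresponds to the design
\begin{equation}
\label{eq:shift}
\big(A(t-s/d),\;V^2D,\;B(t+s/d)\big)
\end{equation}
for $F_d$, with the same $\eta$ and $P$. We use centered labels from now on. Fields then obey $f(t+1)=(-1)^{d-1}f(t)$ and are determined by their values on $I=[-\frac12,\frac12]$.

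Consider the ideal periodic time lens, equal to $a_0(t)=e^{-\imag\pi dt^2}$ on $I$, and the shaper $D_0=\mathrm{diag}(e^{\imag\pi/4-\imag\pi k^2/d})$. Set $U_0=a_0D_0a_0$. On the real line, $D_0$ is convolution with $\sqrt d\,e^{\imag\pi dt^2}$. The contribution of a single period to $U_0$ is thus the continuous Fourier transform restricted to $I$,
\begin{equation}
(Kf)(t)=\sqrt d\int_I e^{-2\pi\imag dtt'}f(t')\,dt',\qquad t\in I .
\end{equation}
With $x=dt+n$, we have
\begin{equation}
\label{eq:KF}
Ke_n=\sqrt d\,\frac{\sin\pi x}{\pi x},\qquad
Fe_n=\frac{\sin\pi x}{\sqrt d\,\sin(\pi x/d)},
\end{equation}
the second formula holding for $|n|\le s$.

Since convolution commutes with translation, the full output is a sum over periods. The $j$th term is
\begin{equation*}
(-1)^{(d-1)j}e^{\imag\pi d[(t+j)^2-t^2]}\sqrt d\,\frac{\sin\pi(x+jd)}{\pi(x+jd)} .
\end{equation*}
The signs combine using $e^{2\pi\imag n}=(-1)^{d-1}$, and we obtain
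\begin{equation}
\label{eq:exact}
U_0e_n=\sqrt d\,\frac{\sin\pi x}{\pi}\sum_{j}\frac{e^{2\pi\imag jx}}{x+jd}
=e^{-2\pi\imag ux/d}\,Fe_n ,
\end{equation}
where $u=x-\lfloor x\rfloor-\frac12$. The last step is the Fourier series
$\sum_je^{2\pi\imag jv}/(y+j)=\pi e^{\imag\pi y(1-2v)}/\sin\pi y$ for $0<v<1$, whose symmetric partial sums converge boundedly.

Thus each input bin leaves with exactly the temporal intensity of its DFT. The only error is a phase, which vanishes at the center $x=0$ of the output pulse. Appendix~A integrates this error and also bounds the effect of arbitrary shaper phases at $|k|\ge2d$. Writing $U_0$ for any such modified gate as well, the result is
\begin{equation}
\label{eq:ideal}
\|U_0\Pi-F\|_\HS\le\sqrt d\,\delta_d .
\end{equation}

Now let both EOMs apply $-\pi dt^2+\theta(t)$ on $I$, so that $U=e^{\imag\theta}U_0e^{\imag\theta}$. Then
\begin{align*}
U\Pi-F={}&e^{\imag\theta}U_0(e^{\imag\theta}-1)\Pi+e^{\imag\theta}(U_0\Pi-F)\\
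&+(e^{\imag\theta}-1)F .
\end{align*}
Any multiplier $g$ obeys $\|g\Pi\|_\HS=\|gF\|_\HS=\sqrt d\,\|g\|$. Also $1-\eta=\min_\lambda\|U\Pi-\lambda F\|_\HS^2/d$. Hence
\begin{equation}
\label{eq:aberr}
\sqrt{1-\eta}\le\delta_d+2\|e^{\imag\theta}-1\| .
\end{equation}
Finally, truncate the series
\begin{equation*}
-\pi dt^2=-\frac{\pi d}{12}-\frac d\pi\sum_{p\ge1}\frac{(-1)^p}{p^2}\cos2\pi pt
\end{equation*}
at $p=P$. The remainder has
\begin{equation*}
\|\theta\|^2=\frac{d^2}{2\pi^2}\sum_{p>P}\frac1{p^4}\le\frac{d^2}{6\pi^2(P+\frac12)^3}.
\end{equation*}
As $2/(\pi\sqrt6)<0.26$, Eq.~\eqref{eq:bound} follows. Applying Eq.~\eqref{eq:shift} and dropping constant phases gives Eq.~\eqref{eq:design}. \hfill$\square$

With $P=d-1$, Theorem~1 gives $1-\eta=O(\ln d/d)$. In particular, both $\sF_W$ and $\sP_W$ exceed $0.965$ for all $d\ge33$, and both exceed $0.9997$ for all $d\ge6000$. At fixed error, $P=O(d^{2/3})$ already suffices (Table~\ref{tab}). Equation~\eqref{eq:design} also has the features noted in Ref.~\cite{Lu2022}: the two drives are time reverses of each other, and each has one peak that sharpens and grows with $d$. Here that peak is the cusp at which neighboring lenses meet.

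\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
$d$ & $\eta$ with $P=d-1$ & $P$ sufficient for $\eta>0.965$\\ \hline
33 & $>0.965$ & 32\\
100 & $>0.987$ & 41\\
1000 & $>0.998$ & 141\\
10000 & $>0.9998$ & 602\\ \hline
\end{tabular}
\caption{Guarantees on $\eta=\sF_W\sP_W$, evaluated from Eq.~\eqref{eq:bound}.}
\label{tab}
\end{table}

Truncation spreads the phase error over the whole period. At large $d$ it is far better to confine the error near the cusp, which we do with a window of Dolph--Chebyshev type~\cite{Dolph1946}. For $N\ge1$ define
\begin{equation}
\label{eq:Gamma}
\Gamma(N)=\frac4\pi\arctan N^{-1/(2P)}
=1-\frac2\pi\int_0^{\frac{\ln N}{2P}}\!\sech y\,dy .
\end{equation}
Put $L=\max(P,\lceil\ln d\rceil)$ and $\gamma_-=\Gamma(dL^3)$. With $\sT_P$ the Chebyshev polynomial, let $B=A$ solve
\begin{equation}
\label{eq:cheb}
A''=-2\pi d\,(1-w),\quad
w(t)=\frac1\mu\,\sT_P\!\left(\frac{\sin\pi t}{\sin\frac{\pi\gamma_-}2}\right)^{\!2},
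\end{equation}
with $A(0)=A'(0)=0$ and $\mu$ chosen so that $w$ has mean one. Since $1-w$ is an even trigonometric polynomial of degree $P$ with zero mean, $A$ is a trigonometric polynomial of degree $P$. The shaper is the same as before.

\textbf{Theorem 2.} \emph{For any $d\ge2$ and $P\ge1$, this design satisfies}
\begin{equation}
\label{eq:logbound}
\sqrt{1-\eta}\le\delta_d+\frac{6\pi}{L^2}+4\sqrt{\frac{\ln(dL^3)}{\pi P}} .
\end{equation}

Indeed, a nonnegative trigonometric polynomial of degree $P$ is at most $2P+1$ times its mean, because no Fourier coefficient exceeds the mean in modulus. Evaluating $\mu w$ at $t=\frac12$ gives
\begin{equation*}
(2P+1)\mu\ge\tfrac14\cot^{2P}(\pi\gamma_-/4)=\tfrac14dL^3 .
\end{equation*}
On the aperture $|t|\le\gamma_-/2$ we have $w\le1/\mu\le12/(dL^2)$. There the aberration $\theta=A+\pi dt^2$ obeys
\begin{equation}
\label{eq:aperture}
0\le\theta''\le24\pi/L^2,\qquad 0\le\theta\le3\pi/L^2 .
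\end{equation}
Elsewhere we use $|e^{\imag\theta}-1|\le2$, on a set of length $1-\gamma_-\le\ln(dL^3)/(\pi P)$. Equation~\eqref{eq:aberr} completes the proof. \hfill$\square$

\textit{Optimal number of harmonics.---}Theorem~2 shows that $O(\ln d)$ harmonics reach any fixed error. We now prove that this design is asymptotically the best possible. Let $\eta_*(d,P)$ be the supremum of $\eta$ over all drives $A,B$ with harmonics up to order $P$, of any amplitude, and over all shapers. The shaper may address infinitely many bins and may attenuate them.

\textbf{Theorem 3.} \emph{If $d\to\infty$ and $\ln P/\ln d\to0$, then}
\begin{equation}
\label{eq:law}
1-\eta_*=(1+o(1))\left\{1-\left[\frac4\pi\arctan d^{-1/(2P)}\right]^4\right\},
\end{equation}
\emph{and the design of Theorem~2 attains this value. Consequently, the least $P$ that reaches a fixed target $\eta_0\in(0,1)$ is}
\begin{equation}
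\label{eq:Pmin}
P_{\min}=(1+o(1))\,\frac{\ln d}{2\ln\cot(\pi\eta_0^{1/4}/4)} .
\end{equation}

The idea is that an EOM contributes to the DFT only while its chirp is close to that of the ideal lens, and a periodic drive of low order cannot hold this chirp for long. We need two lemmas, proved in Appendix~B. Write $\chi_X$ for the indicator of $X\subset I$, $|X|$ for its length, and $E=\sqrt{d\ln d}$.

\textbf{Lemma 1.} \emph{We have $\|(K-F)\Pi\|_\HS=O(\sqrt{\ln d})$ and $\|K-F\|_\tr=O(E)$. If $X,Y\subset I$ are intervals of length $1/M$ with $M^2<d$, then $\|\chi_YF\chi_X\|_\tr\le d/M^2+O(E)$.}

\textbf{Lemma 2.} \emph{Suppose $0<\rho\le|A''+2\pi d|\le e\rho$ on an interval $X\subset I$. For every multiplier $|b|\le1$ and every diagonal contraction $D$,}
\begin{equation*}
|\Tr(F^\dagger bDe^{\imag A}\chi_X)|=O(d/\sqrt\rho+E).
\end{equation*}
\emph{The same bound holds for $\Tr(F^\dagger\chi_Xe^{\imag A}Db)$.}

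We also use the sharp Remez inequality of Tikhonov and Yuditskii~\cite{Tikhonov2020}. If a trigonometric polynomial of degree at most $P$ has modulus at most one on a subset of the unit period of measure $\gamma\in(0,1)$, then its modulus is everywhere at most
\begin{equation}
\label{eq:remez}
\sT_{2P}\big(\csc(\pi\gamma/2)\big)\le\cot^{2P}(\pi\gamma/4).
\end{equation}

We begin with the upper bound on $\eta$. Fix any design and take $d$ large. Since $L=d^{o(1)}$, every fixed power of $L$ times $E$ is $O(d/L^2)$. Divide $I$ into $M=L^4$ equal cells, and set $R=L^{12}$ and $\gamma_+=\Gamma(d/R)$.

The chirp error $Q=A''+2\pi d$ is a trigonometric polynomial of mean $2\pi d$. Its modulus is a constant times $\prod_i|e^{2\pi\imag t}-\zeta_i|$, with at most $2P$ nonzero roots $\zeta_i$. Call a cell \emph{regular} if its distance modulo one from every $\arg\zeta_i/2\pi$ is at least $\sigma=\pi P/M$. On such a cell $|e^{2\pi\imag t}-\zeta_i|\ge\sin2\pi\sigma\ge4\sigma$, so $|Q'/Q|\le\pi P/\sigma=M$. Hence $|Q|$ varies across it by at most a factor $e$. The irregular cells have total length $O(P^2/M)=O(L^{-2})$.

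Call a cell \emph{defocused} if it is regular and $|Q|>R$ throughout. Let $G_A$ be the union of all other cells, and define $G_B$ in the same way from $B$. On the regular cells of $G_A$ we have $|Q|\le eR$, whereas $\max|Q|\ge2\pi d$. If these cells have total length $\gamma>0$, Eq.~\eqref{eq:remez} gives $d/R\le\cot^{2P}(\pi\gamma/4)$, that is, $\gamma\le\gamma_+$. Therefore
\begin{equation}
\label{eq:G}
|G_A|,\,|G_B|\le\gamma_++O(L^{-2}).
\end{equation}

Lemma~2 removes the defocused cells from the trace, first those of $A$ and then those of $B$. The total cost is $O(Md/\sqrt R+ME)=O(d/L^2)$, leaving a sum over pairs of cells:
\begin{equation}
\label{eq:cells}
\Tr F^\dagger U=\sum_{X\subset G_A}\sum_{Y\subset G_B}\Tr(F^\dagger\chi_YU\chi_X)+O(d/L^2).
\end{equation}
Because $U$ is a contraction, Lemma~1 bounds each term in modulus by $d/M^2+O(E)$. There are $M^2|G_A||G_B|$ terms, so every design obeys
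\begin{equation}
\label{eq:upper}
\sqrt\eta\le\gamma_+^2+O(L^{-2}).
\end{equation}

For the matching lower bound, take the design of Theorem~2. Let $S$ be the union of the cells inside its aperture, so that $|S|=\gamma_-+O(1/M)$. Since $Q=\theta''$, Eq.~\eqref{eq:aperture} shows that $S\subset G_A=G_B$. It also shows that the terms of Eq.~\eqref{eq:cells} with $X,Y\subset S$ sum to $\Tr(F^\dagger\chi_SU_0\chi_S)+O(d/L^2)$.

The $j$th Fourier coefficient of the interval indicator $\chi_S$ has modulus at most $1/(\pi|j|)$, so
\begin{equation*}
\|(1-\Pi)\chi_S\Pi\|_\HS^2\le\sum_{j\ne0}\frac{\min(|j|,d)}{\pi^2j^2}=O(\ln d).
\end{equation*}
Together with Eq.~\eqref{eq:ideal} and Lemma~1, and because $K$ is a contraction, this gives $\|(U_0-K)\chi_S\Pi\|_\HS=O(\sqrt{\ln d})$. We may thus replace $U_0$ by $K$ using Cauchy--Schwarz, and then $F$ by $K$ using Lemma~1, each at cost $O(E)$. The kernel of $K$ has constant modulus $\sqrt d$, so
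\begin{equation*}
\Tr(K^\dagger\chi_SK\chi_S)=d|S|^2 .
\end{equation*}
The remaining terms of Eq.~\eqref{eq:cells} total at most $d(|G_A|^2-|S|^2)+O(d/L^2)$ in modulus. Hence this design has
\begin{equation}
\label{eq:lower}
\sqrt\eta\ge2\gamma_-^2-\gamma_+^2-O(L^{-2}).
\end{equation}

It remains to compare the two bounds. By Eq.~\eqref{eq:Gamma}, $1-\Gamma(N)$ is a concave increasing function of $\ln N$ that vanishes at $\ln N=0$. As $\ln L=o(\ln d)$, it follows that $1-\gamma_\pm=(1+o(1))[1-\Gamma(d)]$. Moreover, $1-\Gamma(d)$ is at least a constant times $\ln d/L$, so the $O(L^{-2})$ terms are negligible. Equations~\eqref{eq:upper} and \eqref{eq:lower} then give $1-\sqrt{\eta_*}=(1+o(1))[1-\Gamma(d)^2]$, which implies Eq.~\eqref{eq:law}. For $P=\lceil\kappa\ln d\rceil$ we obtain $\eta_*\to[\frac4\pi\arctan e^{-1/(2\kappa)}]^4$. Since $\eta_*$ is nondecreasing in $P$, Eq.~\eqref{eq:Pmin} follows. \hfill$\square$

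\textit{Discussion.---}Three components suffice for a frequency-bin DFT in every dimension, and the guaranteed performance improves as the gate grows. The $d-1$ harmonic rule does not persist at fixed error. For example, Eq.~\eqref{eq:Pmin} gives $P_{\min}\sim36\ln d$ for $\eta_0=0.965$, and Eq.~\eqref{eq:law} reduces to $1-\eta_*\sim4\ln d/(\pi P)$ when $\ln d\ll P=d^{o(1)}$. The fourth power in Eq.~\eqref{eq:law} has a simple origin. Each EOM can act as the correct lens for a fraction $\Gamma(d)$ of its period, the two fractions multiply in the gate amplitude, and $\eta$ is the square of that amplitude.

These results have limits. For $d\le10$ the optimized gates of Ref.~\cite{Lu2022} outperform our bounds, and we guarantee their fidelity of $0.9997$ only from $d=6000$. The logarithmic law is asymptotic, and at the dimensions of Table~\ref{tab} the explicit bound \eqref{eq:bound} is stronger than \eqref{eq:logbound}. Both metrics average over input modes, so we claim no worst-case accuracy. We have also not determined whether the error $\ln d/d$ can be improved with unlimited harmonics.

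Finally, the saving is in RF bandwidth, while the modulation depth still grows linearly in $d$. At a bin spacing of 1~GHz, a 100-point gate with $\eta>0.965$ needs tones up to 41~GHz instead of 99~GHz, with a phase excursion near $\pi d/4\approx79$~rad. Narrow-channel shapers and modulators with low half-wave voltage are therefore the natural setting for these designs.

\textit{Appendix A: Error of the ideal lens.---}Let $\epsilon=d-\mathrm{Re}\Tr F^\dagger U_0$, so that $\|U_0\Pi-F\|_\HS^2=2\epsilon$. For the fully programmed shaper, Eq.~\eqref{eq:exact} gives
\begin{equation*}
\epsilon=\sum_{|n|\le s}\int_I\frac{2\sin^2\pi x\,\sin^2(\pi ux/d)}{d\sin^2(\pi x/d)}\,dt .
\end{equation*}
For $0<y<1$, the ratio $\sin(\alpha y)/\sin\alpha$ increases on $0<\alpha\le\pi/2$, because $\alpha\cot\alpha$ decreases. Taking $y=|x|/d$ and $\alpha=\pi|u|$ yields $\sin^2(\pi ux/d)\le\cos^2\pi x\,\sin^2(\pi x/2d)$. The integrand is therefore at most $\sin^2(2\pi x)/[8d\cos^2(\pi x/2d)]$.

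Put $z=d-|x|$. Each $x$ arises from $\lfloor z+\frac12\rfloor$ values of $n$, so
\begin{equation*}
\epsilon\le\frac1{4d^2}\int_{1/2}^d\lfloor z+\tfrac12\rfloor\sin^2(2\pi z)\csc^2\frac{\pi z}{2d}\,dz .
\end{equation*}
Between consecutive multiples of $\frac12$, two integrations by parts give $\int f\cos4\pi z=\int f''(1-\cos4\pi z)/16\pi^2\ge0$ for convex $f$. We may thus replace $\sin^22\pi z$ by $\frac12$. Using $\csc^2\alpha\le\alpha^{-2}+1-4/\pi^2$ on $(0,\pi/2]$, we find
\begin{equation*}
\epsilon\le\frac1{2\pi^2}\Bigg[\sum_{j=1}^d\frac1{j-\frac12}-1+\frac{\pi^2-4}8\Bigg]
\le\frac{\ln d+1.74}{2\pi^2},
\end{equation*}
since the sum is at most $2+\ln d$.

Next let $c_j=\int_Ie^{-\imag\pi dt^2+2\pi\imag jt}dt$. For $|j|>d/2$, one integration by parts leaves a boundary term and an integral, each of modulus at most $d/[2\pi(j^2-d^2/4)]$. Hence $|c_j|\le9d/(8\pi j^2)$ for $|j|\ge3d/2$. Let $\Pi'$ project onto $|k|\ge2d$. For such $k$ and $|n|\le s$ we have $|k-n|\ge(3d+1)/2$, so
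\begin{equation*}
\|\Pi'a_0\Pi\|_\HS^2\le2d\int_{3d/2}^\infty\frac{81d^2}{64\pi^2j^4}\,dj=\frac1{4\pi^2}.
\end{equation*}
The same bound holds for $\|\Pi'a_0^*F\|_\HS^2$. By Cauchy--Schwarz, changing the phases of these bins changes $\Tr F^\dagger U_0$ by at most $1/(2\pi^2)$. Thus $2\epsilon\le(\ln d+2.74)/\pi^2$, which is Eq.~\eqref{eq:ideal}.

\textit{Appendix B: Proofs of the lemmas.---}Lemma~1 is an elementary estimate in the spirit of time--frequency limiting theory~\cite{Landau1980}. For $|y|<1$ we have $|\csc\pi y-1/(\pi y)|=O(1/(1-|y|))$. Equation~\eqref{eq:KF} then gives
\begin{equation*}
\|(K-F)e_n\|^2=O\big(1/\big||n|-d/2\big|\big)
\end{equation*}
for $|n|\le s$. The same bound holds for $|n|>s$, where $Fe_n=0$. The part of $K-F$ acting on $|n|\le d$ therefore has rank $O(d)$ and Hilbert--Schmidt norm $O(\sqrt{\ln d})$, and hence trace norm $O(E)$.

For $|n|>d$, the numerator $\sin\pi(dt+n)$ of $Ke_n$ depends on $n$ only through a sign. Replacing the denominator $\pi x$ by $\pi n$ thus produces a rank-one operator, of norm $O(1)$. The remaining columns have norms $O(d^{3/2}/n^2)$, which sum to $O(\sqrt d)$. This proves $\|K-F\|_\tr=O(E)$, and so $\|K\|_\tr\le d+O(E)$.

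After translating and rescaling the intervals, $\chi_YK\chi_X$ equals, up to phase multipliers, the operator $K$ with $d$ replaced by $d/M^2$. That operator is in turn a rescaled compression of the one with parameter $\lceil d/M^2\rceil$. Its trace norm is at most $d/M^2+O(E)$, and replacing $K$ by $F$ costs a further $O(E)$. \hfill$\square$

For Lemma~2, put $g=e^{\imag A}\chi_X$ and $N=d+\rho$. On $X$ we have $|A''|\le2\pi N$, so the values of $-A'/2\pi$ fill an interval $J$ of length at most $N$. If an integer $j$ lies at distance $r\ge N$ from $J$, integration by parts gives
\begin{equation*}
\left|\int_Xe^{\imag A+2\pi\imag jt}dt\right|\le\frac1{\pi r}+\frac{N}{2\pi r^2}=O(1/r).
\end{equation*}
Let $\Pi_J$ project onto the $O(N)$ bins within distance $2N$ of $J$. Then $\|(1-\Pi_J)g\Pi\|_\HS^2=O(d/N)=O(1)$, so replacing $D$ by $D\Pi_J$ changes the trace by $O(\sqrt d)$. By Lemma~1, replacing $F$ by $K$ then changes it by $O(E)$.

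What remains is at most $\sum|z_k|$ over the bins of $\Pi_J$, where $z_k=\langle e_k,gK^\dagger be_k\rangle$. Let $\tilde g=ge^{\imag\pi dt^2}$ and $\tilde b=be^{\imag\pi dt^2}$, both extended by zero outside $I$. The identity $2tt'=t^2+t'^2-(t'-t)^2$ gives
\begin{align*}
z_k&=\sqrt d\int_{-1}^1e^{-\imag\pi dv^2}C(v)\,e^{-2\pi\imag kv}\,dv,\\
C(v)&=\int\tilde g(t)\,\tilde b(t+v)\,dt .
\end{align*}
Parseval's identity on two unit intervals yields $\sum_k|z_k|^2\le2d\|C\|^2$.

Van der Corput's lemma~\cite{Stein1993} states that $|\int_Xe^{\imag\psi}dt|\le8/\sqrt\rho$ whenever $\psi$ is real and smooth with $|\psi''|\ge\rho$ on the interval $X$. The phase of $\tilde g$ has second derivative $A''+2\pi d$, so the Fourier transform of $\tilde g$ is everywhere at most $8/\sqrt\rho$ in modulus. Since $\|\tilde b\|\le1$, Plancherel's theorem gives $\|C\|\le8/\sqrt\rho$. By Cauchy--Schwarz, the sum over the bins of $\Pi_J$ is
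\begin{equation*}
O\big(\sqrt{Nd/\rho}\big)=O\big(d/\sqrt\rho+\sqrt d\big).
\end{equation*}
For the last assertion, transpose in the bin basis. This fixes $F$ and $D$, reverses the order of the factors, and replaces each multiplier $f(t)$ by $f(-t)$, which preserves the hypotheses. \hfill$\square$

\end{document}
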